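# The Communication Threshold for Nash Social Welfare with XOS Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well Nash social welfare (NSW) can be approximated when $m$ indivisible goods are divided among any fixed number $n$ of agents who privately hold XOS valuations. Barman, Krishna, Kulkarni, and Narang showed that any constant ratio above $\rho_n = 1-(1-1/n)^n$ requires $2^{\Omega(m)}$ bits of communication. We prove that every constant ratio below $\rho_n$ is achieved by a deterministic protocol whose communication is linear in $m$. For unrestricted $n$, we obtain ratio $1-1/e$ with $2^{o(m)}$ communication.

The guarantee holds agent by agent. The protocol collects $2^{\mathrm{poly}(n/\varepsilon)}$ additive functions, a number independent of $m$, from which the entire Pareto frontier can be approximated within a factor of $\rho_n-\varepsilon$. Hence $\rho_n$ is also the exact threshold for egalitarian welfare and for every $p$-mean with $p\le 1$. Finally, we show that this guarantee is out of reach of the standard oracles: for egalitarian welfare, subexponentially many demand and XOS queries cannot beat $n/(2n-1)$.

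## 1 Introduction

An allocation of indivisible goods is commonly judged by a mean of the agents' values. The arithmetic mean (social welfare) rewards efficiency, the minimum (egalitarian welfare) protects the worst-off agent, and the geometric mean (Nash social welfare) lies between them. This work studies these objectives for XOS valuations, that is, maxima of additive functions. Such a valuation can have an exponentially long description, so the first obstacle to finding a good allocation is the amount of information the agents must reveal.

For social welfare this obstacle is well understood. Write
$$\rho_n := 1-\left(1-\tfrac1n\right)^n,$$
so that $\rho_2=3/4$ and $\rho_n$ decreases to $1-1/e$. Rounding the configuration LP achieves ratio $\rho_n$ with polynomially many queries [DS06, Fei09], and a better constant needs exponential communication [DNS10]. The natural question for fair division is whether fair objectives have the same threshold or a worse one.

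**Known results for NSW under XOS valuations.** With polynomially many value queries, a factor essentially linear in $n$ is the best possible [BBKS20]. Barman, Krishna, Kulkarni, and Narang [BKKN21] used demand and XOS queries to obtain an $O(n^{53/54})$-approximation. They also extended the $\rho_n$ communication lower bound to NSW, and they asked about stronger inapproximability and the limits of demand queries.

Dobzinski, Li, Rubinstein, and Vondrák [DLRV24] then obtained a constant factor, about $375{,}000$, for all subadditive valuations. A further constant-factor algorithm for XOS valuations, by Kulkarni, Murhekar, Rivkin, and Khuller, is reported in [CFHLZ26]. To our knowledge, no upper bound matching $\rho_n$ was known, even for two agents.

### 1.1 Our Results and Techniques

We show that the lower bound of [BKKN21] is tight for every fixed number of agents.

**Main Result:** For $n$ agents with XOS valuations, a deterministic protocol asks $2^{\mathrm{poly}(n/\varepsilon)}$ queries, each with an answer of size linear in $m$. The answers suffice to match any allocation with one in which *every* agent keeps a $\rho_n-\varepsilon$ fraction of her value.

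One transcript thus gives ratio $\rho_n-\varepsilon$ for NSW, weighted NSW, egalitarian welfare, and all $p$-means. For fixed $n$, the cost of approximating NSW jumps from linear to exponential in $m$ exactly at $\rho_n$. Over all $n$, the largest constant ratio achievable with $2^{o(m)}$ communication is $1-1/e$ (Theorem 2).

We also prove that demand and XOS queries cannot deliver the main result for any $n\geq2$ (Theorem 3). These queries are optimal for social welfare, but they are strictly weaker than general communication for egalitarian welfare.

The difficulty is concentration. Sampling bundles from the configuration LP gives each agent a $\rho_n$ fraction of her value only in expectation, and fair objectives are sensitive to the variance. Our protocol obtains distributions for which the variance is negligible. It repeatedly asks each agent for an additive function that *imitates* her unknown optimal one, in the sense that the two have nearly equal overlaps with all her earlier answers. Only a few bits are needed to specify these overlaps, so all possibilities can be tried.

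The result has two limitations. It is information-theoretic: it uses nonstandard queries and does not bound running time. Its cost is also exponential in a polynomial of $n$, so for fixed $\varepsilon$ it is polynomial in $m$ only up to a small power of $\log m$ agents. It therefore does not replace the polynomial-time algorithms above when agents are numerous.

### 1.2 Additional Related Work

The closest earlier result is due to Garg, Kulkarni, and Kulkarni [GKK20]. Building on [CVZ10], they obtain ratio $1-1/e$ for NSW with a constant number of *submodular* agents. That approach rounds goods individually through the multilinear extension, which gives no constant guarantee for general XOS valuations.

For egalitarian welfare and weighted NSW, Chen, Feng, Hu, Li, and Zhang [CFHLZ26] give polynomial-time $O(\sqrt n)$-approximations under subadditive valuations. They show that this is nearly optimal for polynomially many demand and XOS queries when $m=\Theta(n)$. Plaut and Roughgarden [PR20] initiated the study of communication in discrete fair division. Braverman, Mao, and Weinberg [BMW18] summarize XOS valuations by a few clauses for two-agent social welfare. Approximate Pareto frontiers were studied in [PY00].

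Our proof borrows several standard ideas. Imitating a fixed vector along a sequence is familiar from the theory of stable Banach spaces [KM81]. Lemma 7 is an energy-increment argument of the kind used for weak regularity [FK99]. The contention estimate in Lemma 9 adapts [DS06, Fei09], and Lemma 11 uses extreme-point rounding as in [LST90].

## 2 Notation and Preliminaries

There are $n$ agents and $m$ goods. For $a\in\mathbb R_+^m$ and $S\subseteq[m]$, write $a(S)=\sum_{g\in S}a_g$ and $|a|=a([m])$. Each valuation is XOS: $v_i(S)=\max_{f\in\mathcal F_i}f(S)$ for a finite family $\mathcal F_i\subseteq\mathbb R^m_+$ of *clauses*. The values $v_i(S)$ are integers of at most $B$ bits. An *allocation* is a partition $(A_1,\dots,A_n)$ of $[m]$, with empty bundles allowed.

A *welfare function* is a nondecreasing map $\Phi:\mathbb R_+^n\to\mathbb R_+$ with $\Phi(cx)=c\,\Phi(x)$ for $c\ge0$. Examples are the geometric mean, weighted geometric means, the minimum, and the $p$-means. An allocation has *ratio* $\rho$ if its welfare is at least $\rho$ times the optimum.

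We use the blackboard model. Each agent knows only her own valuation, and a referee who reads the board produces the output. The cost is the number of bits written. The referee's queries are determined by the board, so only the answers need to be written. In our protocols, all ties are broken by fixed rules.

A *value query* returns $v_i(S)$. An *XOS query* returns a clause that attains $v_i(S)$. A *demand query* with prices $p\in\mathbb R^m$ returns a set maximizing $v_i(S)-\sum_{g\in S}p_g$.

**Shapes.** Fix $\varepsilon\in(0,1)$ and put $\delta:=1/\lceil 6/\varepsilon\rceil\le 1/6$. Define the grid
$$\mathcal W:=\left\{\tfrac{\delta}{m}(1+\delta)^k : k=0,1,2,\dots\right\}\cap(0,1].$$
A *shape* is a vector $a\in(\mathcal W\cup\{0\})^m$ with $1-2\delta\le|a|\le1$. Its *worth* to agent $i$ is
$$\omega_i(a):=\min_{S:\,a(S)>0}\frac{v_i(S)}{a(S)}.$$
Thus $v_i(S)\ge\omega_i(a)\,a(S)$ for all $S$. A *shape query* names a nonempty family of shapes. The agent returns a member of maximum worth, together with that worth.

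The *overlap* of two shapes is
$$\langle a,b\rangle:=\sum_{g:\,a_g=b_g}a_g\ \in[0,1].$$
A good $g$ is *large* in $a$ if $a_g>\delta/n$, so a shape has at most $n/\delta$ large goods. Shapes of two different agents *clash* if some good is large in both.

**Overload.** Let $\Lambda:=\{\lambda\in\mathbb R^n:\sum_i\lambda_i=1,\ \lambda_i\ge\delta/n\text{ for all }i\}$. For $\lambda\in\Lambda$ and $p\in\mathbb R_+^m$ with $|p|\le1$, put
$$t_i^{\lambda,p}(a):=\sum_{g}\min\{\lambda_ia_g,\;p_g\}.$$
The *overload* of a tuple $D=(D_1,\dots,D_n)$ of distributions over shapes is
$$\mathrm{ov}(D):=\max_{\lambda,\,p}\ \Big(\sum_{i}\mathbb E_{a\sim D_i}\big[t_i^{\lambda,p}(a)\big]-|p|\Big),$$
where $\lambda$ and $p$ range over the compact sets just described. If shapes $a_1^*,\dots,a_n^*$ have disjoint supports, then for all such $\lambda$ and $p$,
$$\sum_i t_i^{\lambda,p}(a_i^*)\le|p|. \tag{1}$$

## 3 Protocol and Technical Overview

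The protocol calls a subroutine, Imitate (Algorithm 2 in Section 4.1), which alternates between asking shape queries and reading short pieces of *advice*.

> **Algorithm 1.** Approximating the Pareto frontier
>
> 1. For every nonempty $I\subseteq[n]$ and every possible advice sequence, run Imitate on the agents in $I$, with $|I|$ in place of $n$ in all definitions.
> 2. For each agent $i$, set $\widehat v_i(S):=\max_a\ \omega_i(a)\,a(S)$, where $a$ ranges over all her answers.
> 3. Given a welfare function $\Phi$, return an allocation that maximizes $\Phi(\widehat v_1(A_1),\dots,\widehat v_n(A_n))$.

For the analysis, fix a target allocation. Its bundles give rise to *hidden shapes* $a_1^*,\dots,a_n^*$ with disjoint supports. One advice sequence describes these shapes truthfully, and we extract a good allocation from that run in three phases.

**Phase I.** Under truthful advice, every answer of agent $i$ is worth at least as much as $a_i^*$. Moreover, the answers of some round form distributions $D_1,\dots,D_n$ with three properties: bounded linear statistics have small variance, the overload is small, and clashes are rare.

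**Phase II.** Each agent draws a shape from her distribution independently. Small overload yields a rule for sharing contested goods under which every agent loses at most about $1-\rho_n$ in expectation. An agent's loss is a bounded linear statistic of each shape separately, so all the losses are concentrated.

**Phase III.** We fix a draw with small losses and no clash, and round the resulting fractional allocation.

These phases give the following theorems, proved in Section 5.

**Theorem 1 (Main Result).** *Algorithm 1 is deterministic, asks at most $2^{T}$ shape queries, and communicates at most $2^{T}(m+B)$ bits, where $T=O\big(n^{20}\varepsilon^{-16}\log(2n/\varepsilon)\big)$. It computes valuations $\widehat v_i\le v_i$ such that, for every allocation $(O_1,\dots,O_n)$, some allocation $(A_1,\dots,A_n)$ satisfies*
$$\widehat v_i(A_i)\ \ge\ (\rho_n-\varepsilon)\,v_i(O_i)\qquad\text{for all } i\in[n].$$
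*In particular, it achieves ratio $\rho_n-\varepsilon$ for every welfare function.*

**Theorem 2.** *For any number of agents with XOS valuations, ratio $1-1/e$ for NSW can be achieved deterministically with $2^{O(m^{36/37}\log m)}\cdot B$ bits of communication.*

We have not optimized the exponents. Section 6 explains why both ratios are optimal, and proves the following separation.

**Theorem 3.** *Fix $n\ge2$ and $\varepsilon>0$. Suppose that a randomized algorithm achieves ratio $\frac{n}{2n-1}+\varepsilon$ for egalitarian welfare, with probability at least $2/3$, on all XOS instances with $n$ agents. If it uses only value, demand, and XOS queries, then it needs $2^{\Omega(m)}$ of them.*

Note that $\frac{n}{2n-1}<\rho_n$ for all $n\ge2$. For $n=2$ this reads $2/3<3/4$, and for $n\ge3$ we have $\frac n{2n-1}\le\frac35<1-\frac1e$.

## 4 Phases of the Analysis

We begin with two facts about shapes. The first is proved in Appendix A.

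**Lemma 4.** *(a) If $v_i(O)>0$, then some shape supported in $O$ has worth at least $v_i(O)$ to agent $i$.*

*(b) The answer to a shape query can be written with $O(m\log(1/\delta)+B)$ bits.*

Map each shape $a$ to the vector $\psi(a)\in\mathbb R^{[m]\times\mathcal W}$ with coordinates $\psi(a)_{g,w}=\sqrt w\cdot\mathbf 1[a_g=w]$. Then
$$\psi(a)\cdot\psi(b)=\langle a,b\rangle\qquad\text{and}\qquad\|\psi(a)\|^2=|a|\le1,$$
where $\|\cdot\|$ is the Euclidean norm.

Call a function $t$ on shapes a *test* if $t(a)=\sum_g c_g(a_g)$, where, for some $p\in\mathbb R^m_+$ with $|p|\le1$,
$$|c_g(w)|\le\min\{w,p_g\}\qquad\text{for all } g\in[m],\ w\in\mathcal W\cup\{0\}.$$
Each $t_i^{\lambda,p}$ is a test. The next lemma is the reason that the number of queries does not depend on $m$.

**Lemma 5.** *For every test $t$ there is a vector $z$ with $\|z\|^2\le3/\delta$ such that $t(a)=z\cdot\psi(a)$ for all shapes $a$.*

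*Proof.* Put $z_{g,w}=c_g(w)/\sqrt w$. The identity holds because $c_g(0)=0$. Since $\mathcal W$ is a geometric progression with ratio $1+\delta$, each good satisfies
$$\sum_{w\in\mathcal W}z_{g,w}^2\ \le\sum_{w\le p_g}w+\sum_{w>p_g}\frac{p_g^2}{w}\ \le\ 2p_g\,\frac{1+\delta}{\delta}\ \le\ \frac{3p_g}{\delta}.$$
Summing over $g$ gives the bound. ∎

### 4.1 Phase I: Imitating the Hidden Shapes

Set $K:=12n^6/\delta^5$, which is an integer, and $\mathcal K:=\{0,\frac1K,\frac2K,\dots,1\}$. The subroutine keeps a family $\mathcal C_i$ of candidate shapes for each agent, and it halts if any family becomes empty.

> **Algorithm 2.** Imitate
>
> Initialize each $\mathcal C_i$ to the family of all shapes. For rounds $r=1,\dots,K+1$:
>
> 1. For each agent $i$ in turn, repeat the following $K^2$ times.
>    - (a) Ask agent $i$ the shape query $\mathcal C_i$, and let $b$ be her answer.
>    - (b) Read advice $\gamma\in\mathcal K$, called the *label* of this answer. Keep in $\mathcal C_i$ only the shapes $a$ with $\gamma\le\langle a,b\rangle<\gamma+\frac1K$.
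>    - (c) For each good $g$ that is large in $b$, read advice $o\in[n]$. For every agent $k\ne o$, delete from $\mathcal C_k$ all shapes in which $g$ is large.
> 2. For each agent $i$, select $K$ of her answers from this round that share a label $\gamma_i^r$. Let $D_i^r$ be uniform over them, counted with multiplicity.
> 3. Choose $(\lambda,p)$ attaining the overload of $D^r=(D_1^r,\dots,D_n^r)$. For each agent $i$, read advice $\beta_i\in\mathcal K$, and keep in $\mathcal C_i$ only the shapes $a$ with $t_i^{\lambda,p}(a)\le\beta_i$.

Step 2 is possible because there are $K+1$ labels and $K^2>(K+1)(K-1)$.

Fix hidden shapes $a_1^*,\dots,a_n^*$ with disjoint supports. The *truthful advice* is as follows.

- In Step 1(b), $\gamma$ is $\langle a_i^*,b\rangle$ rounded down to $\mathcal K$.
- In Step 1(c), $o=o(g)$ is the agent whose hidden shape has $g$ in its support, or the first agent if there is none.
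- In Step 3, $\beta_i$ is $t_i^{\lambda,p}(a_i^*)$ rounded up to $\mathcal K$.

With this advice, $a_i^*$ is never deleted from $\mathcal C_i$. Hence the run completes, and
$$\omega_i(b)\ge\omega_i(a_i^*)\qquad\text{for every answer $b$ of agent $i$.} \tag{2}$$
Lemmas 6–8 concern this run.

**Lemma 6.** *For every agent $i$, round $r$, and test $t$, we have $\operatorname{Var}_{a\sim D_i^r}[t(a)]\le\frac{6}{\delta K}$.*

*Proof.* Let $y_1,\dots,y_K$ be the images under $\psi$ of the selected answers, and put $\gamma=\gamma_i^r$. Of any two of these answers, the later one obeys the restriction created by the earlier one in Step 1(b). Therefore
$$\gamma\le y_s\cdot y_{s'}<\gamma+\tfrac1K\quad(s\ne s'),\qquad\qquad\|y_s\|^2\le1. \tag{3}$$

Let $z$ represent $t$ as in Lemma 5, and put $x_s=z\cdot y_s-\frac1K\sum_{s'}z\cdot y_{s'}$. Since $\sum_sx_s=0$, the bounds (3) give
$$\Big\|\sum_sx_sy_s\Big\|^2=\sum_{s,s'}x_sx_{s'}\,(y_s\cdot y_{s'}-\gamma)\le\sum_sx_s^2+\frac1K\Big(\sum_s|x_s|\Big)^2\le2\sum_sx_s^2 .$$
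Using $\sum_s x_s=0$ again,
$$\sum_sx_s^2=z\cdot\sum_sx_sy_s\le\|z\|\Big(2\sum_sx_s^2\Big)^{1/2}.$$
Thus $\sum_sx_s^2\le2\|z\|^2\le6/\delta$. The variance equals $\frac1K\sum_sx_s^2$. ∎

**Lemma 7.** *Some round $r\le K$ has $\mathrm{ov}(D^r)\le\delta$.*

*Proof.* Let $h_i^r=\mathbb E_{a\sim D_i^r}[\psi(a)]$. Averaging (3) gives $\|h_i^r\|^2\le\gamma_i^r+2/K$. Every answer in round $r+1$ obeys the restrictions created in round $r$, so $h_i^r\cdot h_i^{r+1}\ge\gamma_i^r$. Hence
$$\|h_i^{r+1}-h_i^r\|^2\le\gamma_i^{r+1}-\gamma_i^r+\frac4K .$$
Summed over $r=1,\dots,K$, the right-hand side is at most $5$. Consequently, some $r\le K$ satisfies
$$\sum_i\|h_i^{r+1}-h_i^r\|^2\le\frac{5n}K. \tag{4}$$

Let $(\lambda,p)$ be the pair chosen in Step 3 of this round, and let $z_i$ represent $t_i^{\lambda,p}$ as in Lemma 5. By the restriction imposed in that step, and then by (1),
$$\sum_iz_i\cdot h_i^{r+1}\le\sum_i\beta_i\le\sum_it_i^{\lambda,p}(a_i^*)+\frac nK\le|p|+\frac nK .$$
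Combining this with (4) and the Cauchy–Schwarz inequality yields
$$\mathrm{ov}(D^r)=\sum_iz_i\cdot h_i^r-|p|\ \le\ \frac nK+\sum_i\|z_i\|\,\|h_i^r-h_i^{r+1}\|\ \le\ \frac nK+n\sqrt{\frac{15}{\delta K}} .$$
By the choice of $K$, and since $\delta\le1/6$, each of the last two terms is at most $\delta/2$. ∎

**Lemma 8.** *Fix a round $r$ and draw $a_i\sim D_i^r$ independently. The probability that some two of these shapes clash is at most $\frac{n^2}{\delta K}<\frac12$.*

*Proof.* After a good $g$ has been large in one answer, Step 1(c) allows it to be large only in answers of $o(g)$. So, over the whole run, $g$ is large in at most one answer given by an agent other than $o(g)$.

Suppose that selected answers of two different agents clash at $g$. Then one belongs to $o(g)$, and the other is this unique exceptional answer. The pair is therefore determined by the first answer and one of its large goods. This leaves at most $nK\cdot n/\delta$ clashing pairs, and each is drawn with probability $1/K^2$. ∎

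### 4.2 Phase II: Sharing the Contested Goods

Let $D=D^r$ for the round given by Lemma 7, and draw $\mathbf a=(a_1,\dots,a_n)$ from $D_1\times\dots\times D_n$. Write $a_{ig}$ for the entry of $a_i$ at good $g$.

Each $\lambda\in\Lambda$ defines a rule for assigning goods. Agent $i$ bids $\lambda_ia_{ig}$ on good $g$, the highest bid wins, and ties go to the smaller index. The *loss* of agent $i$ is
$$L_i^\lambda(\mathbf a):=\sum_ga_{ig}\cdot\mathbf 1[i\text{ does not win }g].$$
For a distribution $\theta$ over $\Lambda$, put $L_i^\theta(\mathbf a):=\mathbb E_{\lambda\sim\theta}[L_i^\lambda(\mathbf a)]$. This is her loss when each good is divided according to the winning probabilities.

**Lemma 9.** *There is a finitely supported $\theta$, not depending on $\mathbf a$, such that $\mathbb E_{\mathbf a}[L_i^\theta]\le1-\rho_n+2\delta$ for every agent $i$.*

*Proof.* Fix $\lambda\in\Lambda$. For $\tau\ge0$, let $N_g(\tau)$ be the number of bids on $g$ that exceed $\tau$, and let $s_g(\tau)=\mathbb E[N_g(\tau)]$. The weighted loss is the sum of all losing bids, so
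$$\sum_i\lambda_iL_i^\lambda=\sum_g\int_0^\infty\big(N_g(\tau)-\mathbf 1[N_g(\tau)\ge1]\big)\,d\tau .$$
The variable $N_g(\tau)$ is a sum of $n$ independent indicators. Writing $s=s_g(\tau)$, we get
$$\Pr[N_g(\tau)\ge1]\ \ge\ 1-(1-s/n)^n\ \ge\ \rho_n\min\{s,1\}.$$
The first step is the AM–GM inequality. The second holds because $1-(1-s/n)^n$ is concave and increasing on $[0,n]$. The expected integrand is thus at most $(1-\rho_n)s+(s-1)^+$, where $x^+=\max\{x,0\}$.

For the first term, note that $\sum_g\int_0^\infty s_g(\tau)\,d\tau=\sum_i\lambda_i\,\mathbb E|a_i|\le1$. For the second, put $p_g=\inf\{\tau\ge0:s_g(\tau)\le1\}$. Then $|p|\le\sum_g\int_0^{p_g}s_g(\tau)\,d\tau\le1$. As $s_g$ is nonincreasing,
$$\sum_g\int_0^\infty(s_g(\tau)-1)^+d\tau=\sum_g\int_0^{p_g}(s_g(\tau)-1)\,d\tau=\sum_i\mathbb E\big[t_i^{\lambda,p}(a_i)\big]-|p|\le\mathrm{ov}(D).$$
Therefore
$$\sum_i\lambda_i\,\mathbb E[L_i^\lambda]\le1-\rho_n+\delta\qquad\text{for all }\lambda\in\Lambda. \tag{5}$$

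Now let $\mu$ be any probability vector on the agents, and set $\lambda_i=(1-\delta)\mu_i+\delta/n$. Then $\lambda\in\Lambda$ and $\mu_i\le\lambda_i+\delta\mu_i$. Losses lie in $[0,1]$, so (5) gives $\sum_i\mu_i\,\mathbb E[L_i^\lambda]\le1-\rho_n+2\delta$.

There are finitely many shapes, and hence finitely many distinct rules. The lemma follows from the minimax theorem for the finite game in which one player picks an agent, the other picks a rule, and the payoff is that agent's expected loss. ∎

**Lemma 10.** *With probability at least $1/2$, all agents satisfy $L_i^\theta(\mathbf a)\le1-\rho_n+3\delta$.*

*Proof.* Fix agents $i$ and $k$, and fix every shape other than $a_k$. We claim that $L_i^\theta$, as a function of $a_k$, is a constant plus $n^2/\delta$ times a test.

*Case (i): $k\ne i$.* Let $c_g(w)$ be the change in agent $i$'s loss on good $g$ when $a_{kg}$ moves from $0$ to $w$. Always $|c_g(w)|\le a_{ig}$. If $w<\frac\delta n a_{ig}$, then agent $k$ bids strictly less than agent $i$ under every $\lambda\in\Lambda$, both before and after the move, so $c_g(w)=0$. Hence
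$$|c_g(w)|\le\frac n\delta\min\{w,a_{ig}\},$$
and the claim holds with $p=a_i$.

*Case (ii): $k=i$.* Let $c_g(w)\in[0,w]$ be agent $i$'s loss on $g$ when $a_{ig}=w$, and put $p=\frac1n\sum_{j\ne i}a_j$. She can lose $g$ only if $\lambda_iw\le\lambda_ja_{jg}$ for some $j\ne i$. This forces $w\le\frac n\delta a_{jg}\le\frac{n^2}\delta p_g$. Hence
$$|c_g(w)|\le\frac{n^2}\delta\min\{w,p_g\},$$
which proves the claim.

The Efron–Stein inequality [Ste86] states that a function $F$ of independent variables $X_1,\dots,X_n$ satisfies
$$\operatorname{Var}[F]\le\sum_k\mathbb E\big[\operatorname{Var}(F\mid X_j,\ j\ne k)\big].$$
With the claim and Lemma 6, it gives
$$\operatorname{Var}[L_i^\theta]\le n\cdot\frac{n^4}{\delta^2}\cdot\frac6{\delta K}=\frac{\delta^2}{2n}.$$
By Chebyshev's inequality, $L_i^\theta$ exceeds its mean by more than $\delta$ with probability at most $\frac1{2n}$. Lemma 9 and a union bound finish the proof. ∎

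### 4.3 Phase III: Rounding

**Lemma 11.** *Suppose that no two of the shapes $a_1,\dots,a_n$ clash, and that $L_i^\theta(\mathbf a)\le1-\rho_n+3\delta$ for all $i$. Then some allocation satisfies $a_i(A_i)\ge\rho_n-6\delta$ for all $i$.*

*Proof.* Consider the polytope
$$\Big\{x\in\mathbb R_+^{n\times m}:\ \sum_ix_{ig}=1\ \text{ for all }g,\quad\sum_ga_{ig}x_{ig}\ge\rho_n-5\delta\ \text{ for all }i\Big\}.$$
The winning probabilities under $\theta$ form a point of it, because $|a_i|-L_i^\theta(\mathbf a)\ge\rho_n-5\delta$. A vertex has at most $m+n$ positive coordinates. Every good accounts for at least one, so at most $n$ goods are split between agents.

Assign the unsplit goods as the vertex does. Each split good is large for at most one agent. Give it to that agent if she exists, and assign it arbitrarily otherwise. An agent then loses shares of at most $n$ goods, none of them large for her. Her total falls by at most $n\cdot\delta/n=\delta$. ∎

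## 5 Optimal Approximation for Nash Social Welfare

### 5.1 Proof of Theorem 1

**Approximation.** The definition of worth gives $\widehat v_i\le v_i$. Fix an allocation $(O_1,\dots,O_n)$ and let $I=\{i:v_i(O_i)>0\}$. The guarantee is trivial for agents outside $I$, so assume $I\ne\emptyset$.

By Lemma 4(a), each $i\in I$ has a shape $a_i^*$ supported in $O_i$ with $\omega_i(a_i^*)\ge v_i(O_i)$. These supports are disjoint. Step 1 of Algorithm 1 includes the run on $I$ with the truthful advice for these shapes, and we apply Section 4 to that run.

Draw shapes from the round given by Lemma 7. By Lemmas 8 and 10, the hypotheses of Lemma 11 hold with positive probability. So there are answers $(a_i)_{i\in I}$ and an allocation of the goods among $I$ such that
$$a_i(A_i)\ge\rho_{|I|}-6\delta\ge\rho_n-\varepsilon .$$
By (2), every $i\in I$ has
$$\widehat v_i(A_i)\ \ge\ \omega_i(a_i)\,a_i(A_i)\ \ge\ (\rho_n-\varepsilon)\,v_i(O_i).$$

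Now let $(O_i)_i$ be optimal for a welfare function $\Phi$, and let $(Q_i)_i$ be the output of Step 3. Then
$$\Phi\big((v_i(Q_i))_i\big)\ge\Phi\big((\widehat v_i(Q_i))_i\big)\ge\Phi\big((\widehat v_i(A_i))_i\big)\ge(\rho_n-\varepsilon)\,\Phi\big((v_i(O_i))_i\big).$$

**Cost.** One run asks at most $nK^2(K+1)=O(n^{19}\delta^{-15})$ queries. Each is followed by one label and at most $n/\delta$ agent names, which take $O(\frac n\delta\log\frac n\delta)$ bits of advice. Step 3 of Algorithm 2 adds $O(nK\log K)$ bits in total. A run therefore reads $O(n^{20}\delta^{-16}\log\frac n\delta)$ bits of advice.

Enumerating the advice and the sets $I$ gives the stated number of queries. Lemma 4(b) gives the bound on communication. ∎

### 5.2 Proof of Theorem 2

We may assume $2\le n\le m$. A single agent takes all the goods, and if $n>m$ then every allocation has NSW zero.

**Case 1: $n\le m^{1/37}$.** Comparing series term by term,
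$$n\ln\Big(1-\frac1n\Big)=-1-\sum_{k\ge1}\frac1{(k+1)n^k}\le-1-\sum_{k\ge1}\frac1{k(2n)^k}=-1+\ln\Big(1-\frac1{2n}\Big).$$
Thus $\rho_n\ge1-\frac1e+\frac1{2en}$. Theorem 1 with $\varepsilon=\frac1{6n}$ gives ratio at least $1-1/e$, with $T=O(n^{36}\log n)=O(m^{36/37}\log m)$.

**Case 2: $n>m^{1/37}$.** Put $s=\lceil m/n\rceil$. Each agent reports the values of all sets of at most $s$ goods, which takes at most $n(m+1)^sB=2^{O(m^{36/37}\log m)}B$ bits. The referee chooses disjoint sets of size at most $s$ that maximize NSW, and assigns the remaining goods arbitrarily.

Let $(O_i)_i$ be a Nash optimal allocation. From each $O_i$, keep the $s$ heaviest goods under a clause attaining $v_i(O_i)$, or all of $O_i$ if it has fewer goods. This divides agent $i$'s value by at most $\max\{1,|O_i|/s\}$. Since $\ln\max\{1,x\}\le x/e$ for $x\geq 0$, the ratio is at least
$$\exp\Big(-\frac1n\sum_i\frac{|O_i|}{es}\Big)\ \ge\ e^{-1/e}\ >\ 1-\frac1e. \qquad ∎$$

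## 6 Lower Bounds

### 6.1 Optimality of the Ratios

We use the following result. It is what the reduction in Section 6 of [BKKN21] establishes for each $n$.

**Proposition 12 ([BKKN21]).** *Fix $n\ge2$ and $\varepsilon>0$, and let $m$ be a multiple of $n$. A bounded-error randomized protocol needs $2^{\Omega(m)}$ bits to distinguish between two kinds of XOS instances with $\{0,1\}$-valued clauses:*

- *those in which some allocation gives every agent value $m/n$;*
- *those in which every allocation has average value at most $(\rho_n+\varepsilon)\,m/n$.*

For $p\le1$, the $p$-mean is at most the average. This includes NSW and egalitarian welfare. Given a protocol with ratio $\rho_n+2\varepsilon$ for such an objective, the agents could distinguish the two cases by announcing their values for its output.

Hence the ratio in Theorem 1 is optimal for all these objectives and every fixed $n$. Since $\rho_n\to1-1/e$, the constant in Theorem 2 is optimal as well.

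### 6.2 Proof of Theorem 3

We hide a valuable clause behind singleton clauses and one clause spread over all the goods. This idea comes from the lower bound of Badanidiyuru, Dobzinski, and Oren for budgeted maximization [BDO12].

Choose a constant $\kappa>0$ small enough that
$$\alpha:=2-\tfrac1n-2n\kappa>1\qquad\text{and}\qquad0<\frac1{\alpha-n\kappa}<\frac n{2n-1}+\varepsilon .$$
Let $m\ge2/\kappa$ be a multiple of $n$. Define $v^0(S)=\max\{|S|,m/n\}$ for $S\ne\emptyset$, and $v^0(\emptyset)=0$. This valuation is XOS: its clauses are the all-ones vector and, for each good, the vector with weight $m/n$ on that good alone.

Place each good in one of $O_1,\dots,O_n$, independently and uniformly, and set
$$v_i(S)=\max\{v^0(S),\ \alpha\,|S\cap O_i|\}.$$
Taking $\kappa$ rational and rescaling makes all values integers. The oracles for $v_i$ copy fixed oracles for $v^0$ whenever that answer is correct for $v_i$.

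By Hoeffding's inequality, every fixed $y\in[0,2]^m$ satisfies
$$\Big|\,y(O_i)-\tfrac1n|y|\,\Big|\le\kappa m \tag{6}$$
except with probability at most $2e^{-\kappa^2m/2}$. Also, for every $X\ge0$,
$$\frac Xn+(\alpha-1)\frac mn+\kappa m=\frac Xn+\Big(1-\frac1n\Big)\frac mn-\kappa m\le\max\Big\{X,\frac mn\Big\}-\kappa m. \tag{7}$$
We show that any fixed query is answered as for $v^0$, provided that (6) holds for one vector $y$ determined by the query.

**Value and XOS queries.** The empty set reveals nothing. For $S\ne\emptyset$, take $y=\alpha\mathbf 1_S$. Then (6), and (7) with $X=|S|$, give $\alpha|S\cap O_i|<v^0(S)$.

**Demand queries.** The best profit from a clause $f$ is $\sum_g(f_g-p_g)^+$. Raising negative prices to zero changes this by the same amount for every clause, so assume $p\ge0$. If every price is at least $\alpha$, the hidden clause has profit zero.

Otherwise, put $X=\sum_g(1-p_g)^+$. Some price is below $2$, so the best profit under $v^0$ is at least $\max\{X,\frac mn-2\}$. The hidden clause has profit $y(O_i)$, where
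$$y_g=(\alpha-p_g)^+\le(1-p_g)^++\alpha-1.$$
By (6) and (7), this profit is at most $\max\{X,\frac mn\}-\kappa m\le\max\{X,\frac mn-2\}$. In both cases, a demand set for $v^0$ is also a demand set for $v_i$.

Now consider an algorithm that asks at most $q$ queries, and fix its random choices. When all agents answer according to $v^0$, it asks a fixed list of queries and outputs a fixed allocation $(A_i)_i$. Some agent $j$ has $|A_j|\le m/n$. Except with probability at most $2(q+n+1)e^{-\kappa^2m/2}$, all of the following hold on the random instance.

- Every listed query is answered as for $v^0$, so the output is $(A_i)_i$.
- We have $v_j(A_j)=v^0(A_j)\le m/n$, by the argument for value queries.
- Every agent has $v_i(O_i)\ge(\alpha-n\kappa)\,m/n$, by (6) with $y=\alpha\mathbf 1_{[m]}$.

The ratio is then at most $1/(\alpha-n\kappa)<\frac n{2n-1}+\varepsilon$. Averaging over the algorithm's random choices, success probability $2/3$ requires $q=2^{\Omega(m)}$. ∎

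## 7 Conclusion and Future Work

For any fixed number of agents with XOS valuations, Nash, egalitarian, and social welfare have the same communication threshold, $1-(1-1/n)^n$. Below it, a number of additive functions independent of $m$ approximates the whole Pareto frontier.

We leave open whether ratio $1-1/e-\varepsilon$ for NSW can be reached with communication polynomial in both $n$ and $m$. By Theorems 1 and 2, a lower bound ruling this out must let the number of agents grow, and it cannot have the form $2^{\Omega(m)}$. The corresponding threshold for subadditive valuations also remains open.

## Appendix A: Missing Proof from Section 4

*Proof of Lemma 4.* (a) Let $f$ be a clause with $f(O)=v_i(O)$. Put $x_g=f_g/v_i(O)$ for $g\in O$ and $x_g=0$ elsewhere, so that $|x|=1$. Obtain $a$ by rounding each entry down to $\mathcal W\cup\{0\}$.

The entries below $\delta/m$ sum to at most $\delta$, and every other entry shrinks by a factor of at most $1+\delta$. Hence $1\ge|a|\ge\frac{1-\delta}{1+\delta}\ge1-2\delta$, and $a$ is a shape supported in $O$. Every set $S$ satisfies $v_i(S)\ge f(S)\ge v_i(O)\,a(S)$, so $\omega_i(a)\ge v_i(O)$.

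(b) Encode a zero entry by $0$, and the entry $\frac\delta m(1+\delta)^k$ by $k+1$. Since $(1+\delta)^k\ge1+\delta k\ge\delta(k+1)$, the code of $a_g$ is at most $ma_g/\delta^2$. A shape is thus described by $m$ nonnegative integers with sum at most $m/\delta^2$. The number of such lists is
$$\binom{m+m/\delta^2}{m}\le\big(e(1+\delta^{-2})\big)^m,$$
so $O(m\log(1/\delta))$ bits identify the shape. The agent conveys its worth by sending a set $S$ that attains the minimum in the definition, together with $v_i(S)$. This takes $m+B$ more bits. ∎
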